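\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{remark}[para]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\numberwithin{equation}{para}

\newcommand\Z{{\mathbb Z}}
\newcommand\rk{\operatorname{rk}_2}
\newcommand\vol{\operatorname{Vol}}
\newcommand\genus{\operatorname{genus}}
\newcommand\inter{\operatorname{int}}
\newcommand\im[1]{\langle #1\rangle}

\begin{document}

\title{Singular surfaces and mod 2 homology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, orientable, irreducible $3$-manifold whose
fundamental group contains a genus-$g$ surface group. We show that
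$M$ contains an embedded incompressible surface of genus at most $g$
as soon as $H_1(M;\Z_2)$ has dimension at least $g+3$. This gives a
short proof, and a strengthening, of a theorem of Culler and Shalen,
who required the dimension to be at least $\max(3g-1,6)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the de-singularization theorem of \cite{CS}.
Following that paper, we abbreviate $\dim H_1(X;\Z_2)$ to $\rk X$. An
\emph{incompressible surface} in a $3$-manifold will mean an embedded,
closed, connected, orientable, $\pi_1$-injective surface of positive
genus. We shall prove:

\begin{theorem}\label{main}
Suppose that the fundamental group of a closed, orientable,
irreducible $3$-manifold $M$ contains the fundamental group of a
closed orientable surface of genus $g\ge1$. If $\rk M\ge g+3$, then
there is an incompressible surface of genus at most $g$ in $M$.
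\end{theorem}

For $g\ge2$, and for $M$ simple (which adds the condition that
$\pi_1(M)$ contain no copy of $\Z\times\Z$), Agol, Culler and Shalen
\cite[Theorem 8.13]{ACS} reached this conclusion when $\rk M\ge4g-1$.
Culler and Shalen \cite[Theorem 1.1]{CS} lowered the bound to
$\max(3g-1,6)$. Theirs is the best result known to us, and it is the
one quoted in the recent paper \cite{GS}. Since $g+3\le3g-1$ for
$g\ge2$, it is a special case of Theorem \ref{main}. Theorem
\ref{main} also settles the case $g=2$, $\rk M=5$, which is left open
in \cite[Section 6]{CS}.

In \cite{ACS} and \cite{CS} a singular surface is lifted through a
tower of two-sheeted coverings, in the manner of Shapiro and Whitehead
\cite{SWh}. An embedded surface is found at the top, and is brought
down one level at a time. The main difficulty is in the descent. An
incompressible surface in a two-sheeted covering of a manifold $X$
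projects to a surface $W\subset X$ with double curves. Both papers
enlarge $W$ to a book of $I$-bundles and estimate the homology that it
carries. In \cite{CS} this requires a delicate choice of sub-book,
made with the help of Fisher's inequality.

We shall not estimate the homology of $W$ at all. Suppose that $X$ has
no incompressible surface of genus at most $g$. Then the regions of
$X-W$ can be colored black and white like a checkerboard. We join up
the black regions across the double curves, \emph{one curve at a
time}. At each stage the boundary of the black set has the same Euler
characteristic as $W$. This forces each black component to carry
either a subspace of $H_1(X;\Z_2)$ of dimension at most $g$, or the
whole space. When $\rk X\ge g+2$, a single step cannot bridge the gap.
As there is a component of the second kind at the end, there must have
been one at the start. The same is true for white, and there is no
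room in $X$ for both.

We also dispense with the construction of the tower, and with the
measure of complexity of singular surfaces that is used to make it
terminate. In their place we take a minimal member of a suitable
family of subgroups of $\pi_1(M)$.

These two devices are what is new here. The overall strategy, the
removal of trivial double curves, the passage to submanifolds with
incompressible boundary, and the final appeal to Gabai's theorem and
duality all come from \cite{ACS}. Lemma \ref{ranks} is a variant of
\cite[Lemma 8.5]{ACS}, which builds on \cite{SWa}. The observation
that attaching an annulus preserves Euler characteristic and costs
only one generator is exploited, for Heegaard genus, in
\cite[Section 4]{CDS}. The induction in Lemma \ref{inside} is of a
type that goes back to Fox \cite{Fox}, and assigning a small side to
every surface of low genus is analogous to choosing a tangle in a
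graph \cite{RS}. No result of \cite{ACS}, \cite{CS} or \cite{CDS} is
assumed in the proof of Theorem \ref{main}.

Sections \ref{algebra} and \ref{compressing} contain preliminary
lemmas. The descent is carried out in Section \ref{descent section},
and Section \ref{cores} treats the coverings determined by
submanifolds. Theorem \ref{main} is proved in Section \ref{proof
section}. In Section \ref{volumes} we deduce an improved criterion for
$k$-freeness and recover the volume estimate of \cite{CS}.

\begin{para}\label{conventions}
We work in the PL category. Homology and cohomology have coefficients
in $\Z_2$ unless others are shown. An integer $g\ge1$ is fixed
throughout. The letter $X$ always denotes a connected, orientable,
irreducible $3$-manifold without boundary, not necessarily compact. We
call $X$ \emph{$g$-lean} if it contains no incompressible surface of
genus at most $g$. For $Y\subset X$ we denote by $\im Y$ the image of
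$H_1(Y)$ in $H_1(X)$.

We use the loop theorem, duality and standard cut-and-paste facts
\cite{Hempel} freely. In particular, if every boundary component of a
compact, connected $3$-submanifold $N\subset X$ is incompressible in
$X$, then $N$ is irreducible and $\pi_1$-injective. We then say that
$N$ \emph{has incompressible boundary}; the boundary may be empty.
Beyond this, the proof of Theorem \ref{main} uses three published
results.
\begin{enumerate}[(A)]
\item Every connected covering space of an orientable, irreducible
$3$-manifold is irreducible \cite{MSY}. We use this without further
mention.
\item Let $U$ be a compact, orientable, irreducible $3$-manifold, and
let $T$ be a component of $\partial U$ of positive genus. If
$\pi_1(T)\to\pi_1(U)$ is an isomorphism, then $(U,T)$ is homeomorphic
to $(T\times[0,1],T\times\{0\})$ (Stallings; see
\cite[Theorem 10.2]{Hempel}).
\item Let $N$ be a compact, orientable, irreducible $3$-manifold. If a
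class in $H_2(N;\Z)$ is represented by a map of a closed oriented
surface of genus $g$, then its Thurston norm is at most $2g-2$
\cite[Corollary 6.18]{Gabai}. In particular it is represented by an
embedded, closed, oriented surface whose components all have genus at
most $g$.
\end{enumerate}
\end{para}

\section{Two homological lemmas}\label{algebra}

\begin{lemma}\label{isotropic}
Let $S$ be a closed, connected, orientable surface, and let
$f:S\to X$ be a map with $f_*[S]=0$ in $H_2(X)$. Then
$\dim f_*H_1(S)\le\genus S$.
\end{lemma}

\begin{proof}
For $a,b\in H^1(X)$ we have $(f^*a\cup f^*b)[S]=(a\cup b)(f_*[S])=0$.
So the non-degenerate cup product form on $H^1(S)$ vanishes on
$f^*H^1(X)$, and this subspace has dimension at most $\genus S$. The
maps $f_*$ and $f^*$ have the same rank.
\end{proof}

\begin{lemma}\label{ranks}
Let $M_n\to\dots\to M_0$ be a sequence of two-sheeted coverings of
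closed, connected $3$-manifolds. If $\rk M_0=r\ge3$, then
$\rk M_n\ge r-1$.
\end{lemma}

\begin{proof}
We show by induction on $j$ that either (a) $\rk M_j\ge r$, or (b)
$\rk M_j=r-1$ and all products of classes in $H^1(M_j)$ vanish. If the
covering $p:M_{j+1}\to M_j$ is defined by $x\in H^1(M_j)$, its Gysin
sequence is
$$0\to\Z_2x\to H^1(M_j)\xrightarrow{p^*}H^1(M_{j+1})\to H^1(M_j)
\xrightarrow{\cup x}H^2(M_j)\xrightarrow{p^*}H^2(M_{j+1}).$$
Hence $\rk M_{j+1}=\rk M_j-1+\dim\ker(\cup x)$. If $M_j$ satisfies
(b), this gives $\rk M_{j+1}=2r-3\ge r$. If $M_j$ satisfies (a) and
$M_{j+1}$ does not, then $\rk M_{j+1}=r-1$ and $\cup x$ is injective.
By Poincar\'e duality it is then bijective. Thus $p^*$ is surjective
on $H^1$ and zero on $H^2$, and so $M_{j+1}$ satisfies (b).
\end{proof}

\section{Compressing surfaces}\label{compressing}

In this section $X$ is assumed to be $g$-lean.

\begin{lemma}\label{inside}
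Every closed, connected, orientable surface $T\subset X$ of genus at
most $g$ is the boundary of a compact, connected submanifold $Y$ such
that
\begin{enumerate}[(1)]
\item $\pi_1(Y)\to\pi_1(X)$ factors through a free group, and
\item $\im Y=\im T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the genus. If $T$ is a sphere, take $Y$ to be a
ball. Otherwise $T$ has a compressing disk $D$. Thicken it to a ball
$E=D\times[0,1]$ with $E\cap T=\partial D\times[0,1]$. Replacing this
annulus by $D\times\{0,1\}$ turns $T$ into a surface $T'$ with one
component $T_1$ or two components $T_1,T_2$. These have smaller genus
than $T$, so each $T_i$ bounds a submanifold $Y_i$ as in the
statement. Loops in $T_i$ can be pushed off the new disks, so
$\im{Y_i}=\im{T_i}\subset\im T$.

Suppose that $E$ lies in one of the $Y_i$, say $Y_1$. If $T_2$ is
present, it meets $E$ and misses $T_1$, so it lies in $Y_1$ too. Hence
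$T\subset Y_1$. Now $T$ is homologous to the boundary $T'$, and
therefore separates $X$. The connected set $X-Y_1$ lies on one side of
$T$. The closure $Y$ of the other side is contained in $Y_1$, and (1)
and (2) follow.

Otherwise $E$ lies outside each $Y_i$. If there are two components,
then $T_2$ lies outside $Y_1$ and $T_1$ lies outside $Y_2$, so
$Y_1\cap Y_2=\emptyset$. Let $Y$ be the union of the $Y_i$ with the
$1$-handle $E$. Then $\partial Y=T$, and $\pi_1(Y)$ is either
$\pi_1(Y_1)*\pi_1(Y_2)$ or $\pi_1(Y_1)*\Z$, the factor $\Z$ being
generated by a loop in $T$. Again (1) and (2) follow.
\end{proof}

\begin{definition}\label{outer def}
For each $T$ as in Lemma \ref{inside} we fix one such submanifold and
denote it by $I(T)$. By (2) and Lemma \ref{isotropic},
\begin{equation}\label{bound}
\dim\im{I(T)}\le\genus T.
\end{equation}
Let $Y$ be a connected $3$-submanifold of $X$, closed as a subset,
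whose boundary is a finite union of closed surfaces of genus at most
$g$. We call $Y$ \emph{inner} if $Y\subset I(T)$ for some component
$T$ of $\partial Y$, and \emph{outer} otherwise.
\end{definition}

\begin{lemma}\label{outer}
If $Y$ is outer, then $X-\inter Y$ is the disjoint union of the
$I(T)$, where $T$ ranges over the components of $\partial Y$.
Furthermore $\im Y=H_1(X)$, and $Y$ is compact only if $X$ is compact.
\end{lemma}

\begin{proof}
Each component $T$ of $\partial Y$ separates $X$, and $Y$ lies on one
side of it. Since $Y$ is outer, $I(T)$ is the other side. This gives
the first assertion and the last. Each $I(T)$ meets $Y$ in the
connected set $T$, so by the Mayer--Vietoris sequence $H_1(X)$ is
spanned by $\im Y$ and the subspaces $\im{I(T)}$. But
$\im{I(T)}=\im T\subset\im Y$.
\end{proof}

\section{Resolving double curves}\label{descent section}

\begin{lemma}\label{essential}
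Let $\widetilde X$ be a connected two-sheeted covering of $X$, with
deck transformation $\tau$. If $\widetilde X$ is not $g$-lean, it
contains an incompressible surface $F$ of genus at most $g$,
transverse to $\tau F$, such that no component of $F\cap\tau F$ is
$\tau$-invariant or null-homotopic.
\end{lemma}

\begin{proof}
Any embedded surface $F$ can be perturbed so that its projection to
$X$ is self-transverse, that is, so that $F$ is transverse to
$\tau F$. Among incompressible surfaces of genus at most $g$ with this
property, choose $F$ so that $F\cap\tau F$ has the fewest components.

Orient $F$, and orient $\tau F$ by means of $\tau$. The ordered pair
$(F,\tau F)$ then determines an orientation of $F\cap\tau F$. The map
$\tau$ reverses this orientation, since it preserves the orientation
of $\widetilde X$ and exchanges the two surfaces. As $\tau$ has no
fixed point, no component is invariant.

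If some component is null-homotopic, there is an innermost disk
$D\subset\tau F$ with $D\cap F=\partial D$. We have
$D\cap\tau D\subset\partial D\cap\tau(\partial D)=\emptyset$. The
curve $\partial D$ also bounds a disk in $F$; enlarge that disk
slightly to a disk $D_2\subset F$. Then $\partial D_2$ bounds a
parallel copy $D_1$ of $D$ with $D_1\cap F=\partial D_1$ and
$D_1\cap(\tau F\cup\tau D_1)=\emptyset$. The sphere $D_1\cup D_2$
bounds a ball, so $F_1=(F-D_2)\cup D_1$ is homotopic to $F$ and is
incompressible. But $F_1\cap\tau F_1$ consists of components of
$F\cap\tau F$ other than $\partial D$, contrary to the choice of $F$.
\end{proof}

\begin{proposition}\label{descent}
Suppose that $X$ is $g$-lean, and that either $X$ is non-compact or
$\rk X\ge g+2$. Then every connected two-sheeted covering of $X$ is
$g$-lean.
\end{proposition}

\begin{proof}
By Lemma \ref{outer} and the hypothesis on $X$,
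\begin{equation}\label{gap}
\text{a compact submanifold $Y$ with $\dim\im Y\le g+1$ cannot be
outer.}
\end{equation}

Suppose that some connected two-sheeted covering is not $g$-lean. Take
$F$ as in Lemma \ref{essential}, and let $W$ be its image in $X$. The
singularities of $W$ are disjoint double curves $C_1,\dots,C_n$, where
$n\ge0$. Each $C_i$ is the homeomorphic image of an intersection curve
of the two-sided surfaces $F$ and $\tau F$. So the $C_i$ have disjoint
neighborhoods $V_i\cong S^1\times D^2$ in which $W$ is the product of
$S^1$ with a pair of diameters. In particular $W$ divides
$\partial V_i$ into four annuli.

By a \emph{resolution} we mean a closed surface formed from
$P=W-\bigcup\inter V_i$ by adding, for each $i$, two opposite annuli
of $\partial V_i$. The surface $P$ is a copy of $F$ with $2n$ disjoint
homotopically non-trivial annuli removed. Hence each component of a
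resolution has Euler characteristic at most $0$, and these Euler
characteristics add up to $\chi(F)\ge2-2g$. It follows that if $T_1$
is a component of an orientable resolution, and $T_2$ is any other
component, then
\begin{equation}\label{genera}
\genus T_1\le g\qquad\text{and}\qquad\genus T_1+\genus T_2\le g+1.
\end{equation}

One of the resolutions is compatible with an orientation of $F$. Its
components are boundaries by Lemma \ref{inside}, and it is homologous
to $W$ mod $2$. So $W$ is a boundary mod $2$. We may therefore color
the components of $X-W$ black and white so that the color changes
across each sheet of $W$. Let $B_0$ be the closure of the black part
of $X-(W\cup V_1\cup\dots\cup V_n)$, and set
$$B_j=B_0\cup V_1\cup\dots\cup V_j\qquad(0\le j\le n).$$
The boundary of the $3$-manifold $B_j$ is an orientable resolution: it
uses the white annuli of $\partial V_i$ for $i\le j$ and the black
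ones for $i>j$. By (\ref{genera}), Definition \ref{outer def} applies
to every component of every $B_j$.

We claim that $B_0$ has an outer component. The component of $B_n$
containing $W$ is outer by Lemma \ref{inside}(1), since the injection
$\pi_1(F)\to\pi_1(X)$ cannot factor through a free group. Let $j$ be
the least index for which $B_j$ has an outer component $Y$, and
suppose that $j>0$. All components of $B_{j-1}$ are inner. So $Y$ is
obtained from one or two of them by attaching $V_j$, which is a
thickened annulus $A\times[0,1]$, along $A\times\{0,1\}$. In
particular $Y$ is compact.

If one component $Y_1$ is involved, then $H_1(Y)$ is spanned by the
image of $H_1(Y_1)$ and one more class. Since $Y_1$ is inner,
(\ref{bound}) gives $\dim\im Y\le g+1$. If two components $Y_1,Y_2$
are involved, then $\im Y=\im{Y_1}+\im{Y_2}$. We have
$Y_i\subset I(T_i)$ for some component $T_i$ of $\partial Y_i$, and
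$T_1\ne T_2$. Now (\ref{bound}) and (\ref{genera}) give
$$\dim\im Y\le\genus T_1+\genus T_2\le g+1.$$
Both cases contradict (\ref{gap}), and the claim is proved.

Let $Y$ be an outer component of $B_0$. Exchanging the colors, we
obtain in the same way a white outer submanifold $Y'$, which is
disjoint from $\inter Y$. By Lemma \ref{outer}, $Y'$ lies in $I(T)$
for some component $T$ of $\partial Y$. Hence $Y'$ is compact and
$\dim\im{Y'}\le g$. This contradicts (\ref{gap}) once more.
\end{proof}

\section{Submanifolds with incompressible boundary}\label{cores}

\begin{para}\label{moves}
For a compact, connected $3$-submanifold $N\subset X$ set
$c(N)=\sum3^{\genus T}$, where $T$ ranges over the components of
$\partial N$. Suppose that $N$ lies in no ball. If $\partial N$ has a
sphere component, we can lower $c(N)$ by adding a ball to $N$. If
$\partial N$ has a compressing disk, we can either attach a $2$-handle
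to $N$ or cut $N$ along the disk, according as the disk lies outside
or inside $N$. Each component of the result has a smaller value of
$c$. If none of these moves is available, then $N$ has incompressible
boundary by the loop theorem.
\end{para}

\begin{lemma}\label{carry}
If $H\le\pi_1(X)$ is a genus-$g$ surface group, there is a compact,
connected submanifold $N\subset X$ with incompressible boundary such
that $\pi_1(N)$ contains a conjugate of $H$.
\end{lemma}

\begin{proof}
Consider the compact, connected $3$-submanifolds $N$ such that the
inclusion $H\to\pi_1(X)$ factors, up to conjugacy, through
$\pi_1(N)$. One example is a regular neighborhood of a singular
surface realizing $H$. Choose $N$ to minimize $c(N)$. Adding a ball or
a $2$-handle preserves the factorization. Cutting along a disk writes
$\pi_1(N)$ as $\pi_1(N_1)*\pi_1(N_2)$ or $\pi_1(N_1)*\Z$. As $H$ is
freely indecomposable and not cyclic, the Kurosh theorem shows that
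the factorization persists for one of the $N_i$. So none of the moves
of \ref{moves} is available.
\end{proof}

\begin{lemma}\label{cover}
Suppose that $X$ is $g$-lean, and that $N\subset X$ is a compact,
connected submanifold with incompressible boundary. Then the covering
$X'$ of $X$ corresponding to $\pi_1(N)$ is $g$-lean.
\end{lemma}

\begin{proof}
Since $N$ is $\pi_1$-injective in $X$, it contains no incompressible
surface of genus at most $g$. Identify $N$ with a lift to $X'$ for
which $\pi_1(N)\to\pi_1(X')$ is an isomorphism. If $Q\subset X'$ is
any connected, $\pi_1$-injective submanifold with $N\subset\inter Q$,
then $\pi_1(N)\to\pi_1(Q)$ is an isomorphism as well. By van Kampen's
theorem and the normal form for amalgamated products, it follows that
\begin{equation}\label{collar}
\parbox{0.8\textwidth}{each component $U$ of $Q-\inter N$ meets $N$ in
a single component $T$ of $\partial N$, and $\pi_1(T)\to\pi_1(U)$ is
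an isomorphism.}
\end{equation}

Suppose that $F\subset X'$ is an incompressible surface of genus at
most $g$. After the usual disk exchanges, $F$ meets $\partial N$
transversely in homotopically non-trivial curves. If $F$ missed $N$,
then (\ref{collar}), with $Q=X'$, would embed $\pi_1(F)$ in $\pi_1(T)$
for some component $T$ of $\partial N$. The index would be finite, as
$\pi_1(F)$ is not free, and we would have $\genus T\le g$. This is
impossible, so $Z=N\cup F$ is connected.

Each component of $X'-Z$ is $\pi_1$-injective in $X'$, because it is
obtained by cutting along two-sided $\pi_1$-injective surfaces: first
$\partial N$, then $F-\inter N$. Choose a compact, connected
submanifold $Q$ with $Z\subset\inter Q$ so as to minimize $c(Q)$. By
\ref{moves}, $\partial Q$ has no sphere component and no compressing
disk in $X'-Z$. It is therefore incompressible in $X'-Z$, and hence in
$X'$. By (\ref{collar}) and \ref{conventions}(B), $Q$ is obtained from
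$N$ by adding collars. Thus $Q$ is homeomorphic to $N$. This is a
contradiction, since $Q$ contains $F$.
\end{proof}

\section{De-singularization}\label{proof section}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M$ is $g$-lean, and let $H\le G=\pi_1(M)$ be a genus-$g$
surface group. For $\Gamma\le G$ let $M_\Gamma$ denote the
corresponding covering of $M$. Call $\Gamma$ \emph{admissible} if
\begin{enumerate}[(i)]
\item $H\le\Gamma$,
\item $M_\Gamma$ is $g$-lean, and
\item $M_\Gamma$ is non-compact, or is obtained from $M$ by a finite
(possibly empty) sequence of two-sheeted coverings.
\end{enumerate}
Thus $G$ is admissible.

We claim that the intersection $\Gamma$ of a non-empty chain of
admissible subgroups is admissible. If $\Gamma$ has finite index, it
belongs to the chain. If not, then (i) and (iii) hold, and we check
(ii) by an argument familiar from \cite{Scott}. Suppose that
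$F\subset M_\Gamma$ is an incompressible surface of genus at most $g$.
Choose a compact set $K$ in the universal covering that projects onto
$F$. Only finitely many $\gamma\in G-\Gamma$ satisfy
$\gamma K\cap K\ne\emptyset$, and some member $\Gamma'$ of the chain
omits them all. Then $F$ projects homeomorphically to an
incompressible surface in $M_{\Gamma'}$, which is impossible. This
proves the claim.

By Zorn's lemma there is a minimal admissible subgroup $\Gamma$. Set
$X=M_\Gamma$. By (iii) and Lemma \ref{ranks},
\begin{equation}\label{large}
\text{$X$ is non-compact or $\rk X\ge g+2$.}
\end{equation}
By Proposition \ref{descent}, a subgroup of index $2$ in $\Gamma$
containing $H$ would be admissible. So there is no such subgroup,
which means that $H_1(H)\to H_1(X)$ is surjective.

Let $N\subset X$ be given by Lemma \ref{carry}, and choose a base path
so that $H\le\pi_1(N)\le\Gamma$. Realize $H$ by a map $f:S\to N$,
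where $S$ is a closed oriented surface of genus $g$. By
\ref{conventions}(C), the class $f_*[S]$ is represented by an embedded
oriented surface whose components have genus at most $g$. These
components bound in $X$ by Lemma \ref{inside}, so $f_*[S]$ vanishes in
$H_2(X)$. Since $H_1(S)\to H_1(X)$ is surjective, Lemma
\ref{isotropic} gives $\rk X\le g$.

By (\ref{large}), $X$ is non-compact. Hence $\partial N\ne\emptyset$,
and Lemma \ref{cover} shows that $\pi_1(N)$ is admissible. Minimality
gives $\pi_1(N)=\Gamma$, so that $\rk N\le g$. By
Poincar\'e--Lefschetz duality, the genera of the components of
$\partial N$ add up to at most $\rk N$. Any component of $\partial N$
is therefore an incompressible surface of genus at most $g$ in $X$.
This contradicts (ii).
\end{proof}

\begin{remark}
We do not claim that the bound $g+3$ is sharp. For $g=2$, sharpness
would follow from the computer-assisted example with $\rk M=4$ in
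\cite[Section 6]{CS}, but we have not been able to confirm that
example. It is a Dehn filling of a manifold $Q$ which is split into
two genus-$2$ handlebodies by a twice-punctured torus. The first
homology of the latter maps non-trivially to that of each handlebody,
so the Mayer--Vietoris sequence appears to force $\rk Q\le3$.
\end{remark}

\section{Free subgroups and volumes}\label{volumes}

A group is \emph{$k$-free} if any $k$ of its elements generate a free
group. The alternative in the next result is obtained in \cite{CS}
(with additional information about the surface) under the hypothesis
$\rk M\ge\max(3k-4,6)$.

\begin{corollary}\label{free}
Let $M$ be a closed, orientable hyperbolic $3$-manifold with
$\rk M\ge k+2$, where $k\ge3$. If $\pi_1(M)$ is not $k$-free, then $M$
contains an incompressible surface of genus at most $k-1$.
\end{corollary}

\begin{proof}
By \cite[Proposition 7.4 and Remark 7.5]{ACCS}, these hypotheses imply
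that $\pi_1(M)$ contains a genus-$g$ surface group for some $g$ with
$2\le g\le k-1$. As $g+3\le k+2$, Theorem \ref{main} applies.
\end{proof}

\begin{corollary}[{\cite[Theorem 1.2]{CS}}]
Every closed, orientable hyperbolic $3$-manifold $M$ with $\rk M\ge6$
has volume greater than $3.08$.
\end{corollary}

\begin{proof}
When $\pi_1(M)$ is $3$-free, the inequality $\vol M>3.08$ is
\cite[Corollary 9.3]{ACS}. Otherwise Corollary \ref{free} provides an
incompressible surface of genus $2$. Culler, DeBlois and Shalen
\cite{CDS} prove that a closed, orientable hyperbolic $3$-manifold
which contains such a surface, and has Heegaard genus at least $6$,
has volume greater than $6.45$. This applies to $M$, whose Heegaard
genus is at least $\rk M$.
\end{proof}

\end{document}
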